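\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\nnz}{\mathrm{nnz}}
\newcommand{\ones}{\boldsymbol{1}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bP}{\boldsymbol{P}}
\newcommand{\bC}{\boldsymbol{C}}
\newcommand{\bM}{\boldsymbol{M}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

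\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem*{remark*}{Remark}

\title{Adaptive Sparsification Beyond the $1/\eps$ Barrier\\ for Positive Linear Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a faster algorithm for mixed packing and covering linear programs (LPs) with many constraints. Given $n$ constraints, $d$ variables and $N$ nonzeros, at most $r$ per row, it finds a $(1+\eps)$-approximate solution in expected time
\[
\Ot\big(N+N^{2/3}n^{1/3}\eps^{-2/3}+d\cdot\mathrm{poly}(r/\eps)\big),
\]
whatever the magnitudes of the coefficients. On tall instances this improves the $N/\eps$ term in the adaptive sparsification algorithm of [Objois--Vladu '25], as well as the best bounds known for pure covering LPs. The algorithm solves a sequence of small subproblems. By choosing a weighted analytic center in each, it makes the running sum of the solutions nearly piecewise linear, so that violated constraints can be found without a full pass over the matrix in each round.

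The same framework improves the quantum algorithm of Objois and Vladu. When the packing constraints are explicit, it makes $\Ot(\sqrt{ndr}/\eps^2+dr/\eps)$ queries to entries of the covering matrix, down from $\Ot(\sqrt{nd}\,r/\eps^{5/2})$.
\end{abstract}

\section{Introduction}

Linear programs with nonnegative data model set cover, load balancing and many other allocation problems. They can be approximated in time nearly linear in the number $N$ of nonzeros, and much work has gone into the dependence on the error $\eps$. Mixed packing and covering LPs can be solved in time $\Ot(N/\eps^2)$~\cite{You14,Qua20}.\footnote{$\Ot(\cdot)$ suppresses factors polylogarithmic in $n$, $d$ and $1/\eps$.} Pure packing and pure covering LPs can be solved in time $\Ot(N/\eps)$~\cite{AO19,WRM16,DK26}. These bounds are \emph{width-independent}: the coefficients do not appear in them.

Many instances are \emph{tall}, with far more constraints than variables. Clarkson~\cite{Cla95} showed that a tall LP can be solved through a short sequence of small LPs on sampled constraints, and Assadi~\cite{Ass25} used a similar scheme for approximate matching. Objois and Vladu~\cite{OV25} unified the two under the name \emph{adaptive sparsification} and obtained two main results. One is a quantum version of Clarkson's exact algorithm. The other, which is our subject, is a faster classical and quantum solver for mixed packing and covering LPs with simple packing constraints. Its classical version runs for $\Ot(1/\eps)$ rounds and checks every covering constraint in each, so its leading cost is again $N/\eps$.

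There is evidence that this cost is a barrier. Diakonikolas and Kornowski~\cite{DK26} recently proved that a deterministic algorithm with matrix-vector access needs $\Omega(\eps^{-1}\log\eps^{-1})$ products, even for pure problems. Sampling inside the rows gives a different bound for pure problems, $\Ot(N+(n+d)/\eps^2)$~\cite{KY14}, but this helps only when rows have more than $1/\eps$ nonzeros. On tall instances, however, small subproblems are almost free, and an algorithm can afford to choose their solutions with great care. We therefore ask:
\begin{center}
\emph{Can the solutions of the small subproblems be chosen so that checking them\\ costs far less than one pass over the input per round?}
\end{center}

\subsection{Our Contributions}

A mixed packing and covering LP asks to
\begin{equation}\label{eq:mpc}
\text{find }\bx\ge0\qquad\text{subject to }\bP\bx\le\ones,\quad\bC\bx\ge\ones,
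\end{equation}
where $\bP\in\mathbb R_{\ge0}^{n_p\times d}$ and $\bC\in\mathbb R_{\ge0}^{n_c\times d}$. A \emph{$(1+\eps)$-approximation} is a vector $\bx\ge0$ with $\bC\bx\ge\ones$ and $\bP\bx\le(1+\eps)\ones$. We write $n=n_p+n_c$ and $N=\nnz(\bP)+\nnz(\bC)$. Every row has at most $r$ nonzeros, and every covering row has at most $r_c$. Our main result answers the question affirmatively.

\begin{theorem}\label{thm:main}
For $0<\eps\le1$, a Las Vegas algorithm returns a $(1+\eps)$-approximation of \eqref{eq:mpc}, or correctly reports that \eqref{eq:mpc} is infeasible, in expected time
\[
\Ot\left(N+\frac{N^{2/3}n^{1/3}}{\eps^{2/3}}+\frac{\Delta}{\eps^{7}}\right),
\qquad\text{where }\Delta=\min\{\nnz(\bP)+dr_c,\ dr^6\}.
\]
\end{theorem}

The first option for $\Delta$ is the setting of~\cite{OV25}, with few packing constraints. The second allows both $\bP$ and $\bC$ to be tall. To our knowledge, this is the first width-independent algorithm whose cost per nonzero on tall instances is a power of $1/\eps$ below one, even for pure covering LPs. It does not conflict with~\cite{DK26}, since it is randomized and reads individual entries. Table~\ref{tab:classical} compares it with earlier work.

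\begin{table}[ht]
\centering
\begin{tabular}{c c c}
\hline
\textbf{Paper} & \textbf{Class of LPs} & \textbf{Total runtime}\\ \hline
\cite{AO19,WRM16,DK26} & pure & $\Ot(N/\eps)$\\
\cite{KY14} & pure & $\Ot(N+(n+d)/\eps^2)$\\ \hline
\cite{LS15} & general & $\Ot(\sqrt d\,N+d^{2.5})$\\
\cite{BLL21} & general & $\Ot(nd+d^{2.5})$\\ \hline
\cite{You14,Qua20} & mixed & $\Ot(N/\eps^2)$\\
\cite{BSW19} & mixed & $\Ot(rN/\eps)$\\
\cite{CQ18} & mixed & $\Ot(N/\eps+n/\eps^2+d/\eps^3)$\\
\cite{OV25} & mixed & $\Ot(\nnz(\bC)/\eps+\nnz(\bP)/\eps^3+dr_c/\eps^4)$\\ \hline
Theorem~\ref{thm:main} & mixed & $\Ot(N+N^{2/3}n^{1/3}/\eps^{2/3}+\Delta/\eps^7)$\\ \hline
\end{tabular}
\caption{Classical algorithms with $n$ constraints, $d$ variables and $N$ nonzeros. The bound of~\cite{OV25} is stated with~\cite{You14} as the inner solver.}
\label{tab:classical}
\end{table}

\begin{remark*}
The middle term of Theorem~\ref{thm:main} is at most each of $N/\eps^{2/3}$, $N+n/\eps^2$ and $N+\sqrt{Nn}/\eps$. The last of these is the rate that variance reduction attains for matrix games~\cite{CJST19}. For example, let $n=d^2$ and let every row have $1/\eps=d^{1/20}$ nonzeros. Then every earlier entry of Table~\ref{tab:classical} is at least $n/\eps^2$, while ours is $\Ot(n/\eps^{4/3})$.

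The price is a larger additive term than in~\cite{OV25}, so the improvement needs a tall instance; $N\ge\Delta/\eps^7$ makes this term negligible. We do not know whether the exponent $2/3$ is optimal.
\end{remark*}

\paragraph{Covering LPs and Box-Simplex Games.} Theorem~\ref{thm:main} gives the same running time, with $\Delta=dr$, for a covering LP together with its dual packing LP (Corollary~\ref{cor:cover}). It also applies to box-simplex games, whose matrices have arbitrary signs (Corollary~\ref{cor:box}). For tall games this improves Sherman's $\Ot(N/\eps)$ bound~\cite{She17}.

\paragraph{Quantum Queries.} The quantum algorithm of~\cite{OV25} for \eqref{eq:mpc} makes $\Ot(\sqrt{n_cd}/\eps^{5/2})$ row queries to $\bC$, each of which reads up to $r_c$ entries. We show that $\Ot(\sqrt{n_cdr_c}/\eps^2+dr_c/\eps)$ entry queries suffice (Theorem~\ref{thm:quantum}). For tall instances this saves a factor $\sqrt{r_c/\eps}$. For comparison, a cutting plane method with Grover search makes $\Ot(\sqrt{n_c}\,d)$ row queries~\cite{AG23}. We do not address the exact solver of~\cite{OV25}.

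\subsection{Overview of Approach}

We keep a growing set of \emph{stored} constraints and repeat three steps for $T$ rounds. The output is the rescaled average of the solutions.
\begin{enumerate}
\item \emph{Center:} Compute a weighted analytic center $\bv_t$ of the stored constraints.
\item \emph{Track:} Update estimates of all constraint values at $\bX_t=\bv_1+\dots+\bv_t$.
\item \emph{Store:} Store each constraint whose accumulated violation has reached its threshold.
\end{enumerate}
The discussion below is informal and treats the case of few packing constraints, where $T=\Ot(1/\eps)$.

\paragraph{Random thresholds in place of weights.} The algorithm of~\cite{OV25} draws a fresh sample from a multiplicative weights distribution in each round. We instead give each constraint one random threshold at the start, distributed like the exponential shifts of~\cite{MPX13}. No constraint can accumulate much more violation than its threshold, so correctness is immediate. A union bound over a net, as in~\cite{Ass25,OV25}, shows that $\Ot(d)$ constraints are stored per round on average. The remaining task is to detect threshold crossings, and for this it suffices to know each constraint value to relative error about $\eps$.

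\paragraph{Centers move little.} Stored constraints are never discarded, so the feasible regions of the subproblems are nested. We let $\bv_t$ approximately maximize $\sum_jw_j\ln v_j$ over the current region, where $w_j$ is the fraction of nonzeros in column $j$. The squared relative change between two centers is bounded by the decrease of this objective, and the total decrease is logarithmic. Analytic centers of nested regions are classical in cutting plane methods~\cite{AV95}, and Lan~\cite{Lan15} accelerates level methods by averaging projections onto nested regions. Here we use them to control the cost of evaluating constraints. Movement in $\ell_1$ for changing positive LPs was studied in~\cite{BBLS23}.

\paragraph{The running sum is nearly piecewise linear.} Split the rounds into $K$ equal intervals. Within a typical interval, a typical coordinate of $\bv_t$ changes by a relative amount $K^{-1/2}$. Linear extrapolation of $\bX_t$ across the interval therefore has relative error $K^{-3/2}$. Thus about $\eps^{-2/3}$ linear pieces describe each coordinate, and along a linear piece the crossing time of a constraint can be computed in advance. A correction of relative size $K^{-3/2}$ can moreover be estimated from $K^{-3}\eps^{-2}$ sampled entries of a row. At every scale $K$, a row therefore costs $K\cdot\min\{r,K^{-3}\eps^{-2}\}\le(r/\eps)^{2/3}$. We sample entries by the sorted-column method of Koufogiannakis and Young~\cite{KY14}.

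\paragraph{Relation to ball acceleration.} The closest running time in the literature is due to Carmon, Jambulapati, Jin and Sidford~\cite{CJJS24}. They solve matrix games over a simplex or a Euclidean ball in time $\Ot(nd+n(d/\eps)^{2/3}+d/\eps^2)$, and they also maintain matrix-vector products by sampling at several scales. Karmarkar, O'Carroll and Sidford~\cite{KOS26} solve such games with $\Ot(\eps^{-2/3})$ matrix-vector products. These guarantees are additive and width-dependent: a set cover LP of value $\mathrm{OPT}$ becomes a game that must be solved to accuracy $\eps/\mathrm{OPT}$. Our analysis measures every coordinate multiplicatively, which removes this loss.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and states the known results that we use. Section~\ref{sec:framework} presents the threshold framework, which reduces \eqref{eq:mpc} to a solver and a detector. Section~\ref{sec:applications} constructs both classically and derives Theorem~\ref{thm:main} and its corollaries. Section~\ref{sec:quantum} gives a quantum detector. Proofs not given in these sections are in the appendices.

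\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Vectors and matrices are bold. We stack $\bP$ and $\bC$ into one matrix $\bA$, with rows $\bA_{i:}$ and entries $A_{ij}$. The submatrix on a row set $S$ is $\bA_S$, and $N_j$ is the number of nonzeros in column $j$.

We organize the rounds $1,\dots,T$ dyadically. Let $\ell(s)$ be the largest power of two dividing $s$, and put $s^-=s-\ell(s)$ and $I_s=\{s^-+1,\dots,s\}$. We call $\ell(s)$ the \emph{level} of $s$. There are $L=\lfloor\log_2T\rfloor+1$ levels. Since $s^-$ is $s$ with its lowest nonzero bit cleared, the following hold.
\begin{itemize}
\item[(T1)] The rounds of level $\ell$ are $\ell,3\ell,5\ell,\dots$, and their intervals $I_s$ are disjoint.
\item[(T2)] If $u\in I_s$, the chain $u,u^-,(u^-)^-,\dots$ stays in $I_s$ until it reaches $s^-$, which takes at most $L$ steps.
\item[(T3)] The positive terms of the chain $t,t^-,(t^-)^-,\dots$ are exactly the $s$ with $s\le t<s+\ell(s)$. We call these rounds \emph{active} at $t$.
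\end{itemize}

\subsection{Positive Linear Programs}

Upper bounds on variables are treated as packing rows. A variable that occurs in no packing row can be made large enough to satisfy all its covering rows, and then removed with them. We scale each remaining variable so that its largest packing coefficient is $1$. After this $O(N)$-time preprocessing, the entries of $\bP$ lie in $[0,1]$ and every feasible point lies in $[0,1]^d$.

Our inner solver is Young's algorithm. Its guarantee is stated for feasible instances; stopping it at its time bound and checking its output gives the following form.

\begin{lemma}[{\cite[Theorem 1]{You14}}]\label{lem:young}
Given an instance of \eqref{eq:mpc} with $N'$ nonzeros and $n'$ rows, and $0<\beta<1/10$, a deterministic algorithm returns a $(1+\beta)$-approximation or correctly reports infeasibility in time $O(N'\log(n')/\beta^2)$.
\end{lemma}

\subsection{Complexity Models}

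Classical running times count real arithmetic operations, elementary functions and random draws at unit cost.

In the quantum model, $\bP$ is explicit and has no zero column. An \emph{entry query} takes a row $i$ and an index $q\le r_c$, possibly in superposition, and returns the position and value of the $q$-th nonzero of $\bC_{i:}$. It returns zero if the row has fewer nonzeros. We count only these queries. We use two standard tools.
\begin{itemize}
\item Grover search~\cite{Gro96} finds the unique marked item among $b$ items with probability at least $1/2$, using $O(\sqrt b)$ tests.
\item Amplitude estimation~\cite[Theorem 12]{BHMT02} uses $O(M)$ calls to a unitary procedure that accepts with probability $a$, and to its inverse. With probability at least $8/\pi^2$, it estimates $a$ within $2\pi\sqrt a/M+\pi^2/M^2$.
\end{itemize}

\section{The Threshold Sparsification Framework}\label{sec:framework}

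This section reduces \eqref{eq:mpc} to two tasks: solving small subproblems, and detecting when a constraint has been violated for too long.

\subsection{The Abstract Framework}

Fix $0<\eps\le1/8$ and an integer $k\ge1$. Let $S_0$ be a set of packing rows that includes every packing row with more than $k$ nonzeros. These rows are stored from the start. Set
\[
\rho=2k,\qquad H=\lceil\log_2n\rceil+5,\qquad T=\left\lceil\frac{\rho(H+1)}{\eps}\right\rceil,\qquad \eta=\frac\eps d,\qquad\xi=\frac{\eta}{2T}.
\]
All solutions of subproblems lie in the grid $\cG=(\xi\mathbb Z\cap[0,2])^d$.

A vector $\bv$ \emph{respects} a packing row $i$ if $\ip{\bA_{i:}}{\bv}\le1+2\eps$. It respects a covering row $i$ if $\ip{\bA_{i:}}{\bv}\ge1$. The \emph{loss} of row $i$ is
\[
f_i(\bv)=\begin{cases}\ip{\bA_{i:}}{\bv}-(1+3\eps)&\text{for a packing row},\\ (1-\eps)-\ip{\bA_{i:}}{\bv}&\text{for a covering row}.\end{cases}
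\]
A respected row has negative loss. Also, $f_i(\bv)\le\rho$ for all $i\notin S_0$ and $\bv\in\cG$. Given $\bv_1,\dots,\bv_t$, we put $\bX_t=\sum_{s\le t}\bv_s$ and define the \emph{deficit}
\[
y_i(t)=\sum_{s\le t}f_i(\bv_s).
\]
It depends only on $t$ and $\ip{\bA_{i:}}{\bX_t}$, and $y_i(0)=0$.

Each row $i\notin S_0$ receives a threshold $\theta_i=\rho(H-G_i)$. Here the $G_i$ are independent nonnegative integers with $\Pr[G_i\ge g]=2^{-g}$ for $g=0,1,\dots$. In particular, $\theta_i\le\rho H$.

\begin{algorithm}[ht]
\caption{Threshold Sparsification}\label{alg:main}
\begin{algorithmic}[1]
\State Draw the thresholds, and abort if some $\theta_i\le\rho$
\For{$t=1$ to $T$}
\State $\bv_t\gets$ the solver's answer on $S_{t-1}$ \Comment{Stop if it reports infeasibility.}
\State $S_t\gets S_{t-1}\cup\{\text{rows reported by the detector}\}$
\EndFor
\State \textbf{return} $\bX_T/((1-2\eps)T)$
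\end{algorithmic}
\end{algorithm}

\subsection{Solvers and Detectors}

\begin{definition}
A \emph{solver} returns a vector in $\cG$ that respects every row of a given set $S$, or correctly reports that \eqref{eq:mpc} is infeasible. A \emph{detector} is \emph{valid in round $t$} if
\begin{itemize}
\item[(D1)] every $i\notin S_0$ with $y_i(t)\ge\theta_i$ belongs to $S_t$; and
\item[(D2)] every $i\in S_t\setminus S_{t-1}$ satisfies $y_i(t)\ge\theta_i-\rho$.
\end{itemize}
\end{definition}

The rows that may come close to their thresholds in round $t$ form the set
\[
B_t=\{i\notin S_0:\ \bv_t\text{ does not respect }i,\text{ and }\theta_i\le y_i(t-1)+2\rho\}.
\]
Let $m=\lceil4\ln(16T)+8d\ln(2T/\xi+1)\rceil=\Ot(d)$.

\begin{theorem}\label{thm:framework}
With probability at least $7/8$ over the thresholds, all of them exceed $\rho$ and every execution of Algorithm~\ref{alg:main} has the following properties.
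\begin{itemize}
\item[(a)] If the detector is valid in all rounds before $t$, then $|B_t|\le m$.
\item[(b)] If it is valid in all rounds up to $t$, then $|S_t\setminus S_0|\le mt$.
\item[(c)] If it is valid in all $T$ rounds, then the output is a $(1+8\eps)$-approximation.
\end{itemize}
\end{theorem}

\begin{proof}
We have $\Pr[\theta_i\le\rho]=2^{-(H-1)}\le1/(16n)$. So all thresholds exceed $\rho$ with probability at least $15/16$. For every real $y$, $\Pr[\theta_i\le y]=2^{-\max\{0,\lceil H-y/\rho\rceil\}}$, and hence
\begin{equation}\label{eq:memoryless}
\Pr[\theta_i\le y]\ge\tfrac14\Pr[\theta_i\le y+2\rho].
\end{equation}

Fix a triple $(t,\bX,\bv)$ with $t\in[T]$, $\bX\in(\xi\mathbb Z\cap[0,2T])^d$ and $\bv\in\cG$. Let $y_i$ be the deficits that result from $\bX_{t-1}=\bX$. Let $W$ be the set of rows $i\notin S_0$ that $\bv$ does not respect and that satisfy $\theta_i\le y_i+2\rho$. Call the triple \emph{bad} if $|W|>m$ and $\theta_i>y_i$ for every $i\in W$. Conditioned on $W$, the thresholds are still independent. By \eqref{eq:memoryless}, each $i\in W$ has $\theta_i\le y_i$ with conditional probability at least $1/4$. The triple is therefore bad with probability at most $(3/4)^m\le e^{-m/4}$. There are at most $T(2T/\xi+1)^{2d}$ triples, so with probability at least $15/16$ none is bad. Assume from now on that both events hold.

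(a) For the triple $(t,\bX_{t-1},\bv_t)$, the set $W$ is $B_t$. A row of $B_t$ is not in $S_{t-1}$, because $\bv_t$ does not respect it. Thus $\theta_i>y_i(t-1)$, by (D1) if $t>1$ and by $\theta_i>0$ if $t=1$. As the triple is not bad, $|B_t|\le m$.

(b) Let $i\in S_t\setminus S_0$. By (D2), there is a first $s\le t$ with $y_i(s)\ge\theta_i-\rho$, and $s\ge1$ because $\theta_i>\rho$. Then $0<f_i(\bv_s)\le\rho$. So $\bv_s$ does not respect $i$, and $y_i(s-1)\ge\theta_i-2\rho$. Hence $i\in B_s$, and (a) applies.

(c) Rows of $S_0$ have negative deficit. Any other row either stays below its threshold or first reaches it with deficit at most $\theta_i+\rho$. In the latter case it is stored by (D1), and its deficit decreases from then on. So $y_i(T)\le\rho(H+1)\le\eps T$ for every row. At $\bX_T/T$, packing rows therefore have value at most $1+4\eps$, and covering rows have value at least $1-2\eps$. Finally, $(1+4\eps)/(1-2\eps)\le1+8\eps$ for $\eps\le1/8$.
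\end{proof}

\section{Applications}\label{sec:applications}

We now construct a solver whose answers change slowly and a detector that exploits this. The proofs of the lemmas and corollaries are in Appendix~\ref{app:classical}.

\subsection{Constructing a Slowly Moving Solver}

For $S\subseteq[n]$ and $0\le\gamma\le1$, let $\cK(S,\gamma)$ be the set of $\bx\in[0,1+\gamma]^d$ that give value at most $1+\gamma$ to the packing rows of $S$ and value at least $1$ to its covering rows. If this set is empty, then \eqref{eq:mpc} is infeasible. For a probability vector $\bw$, define
\[
\Psi(\bx)=\sum_jw_j\ln(1+x_j/\eta),\qquad\Lambda=\ln(1+2/\eta).
\]
The function $\Psi$ is concave and nondecreasing, and it maps $[0,2]^d$ into $[0,\Lambda]$. Let $\Psi^*(S,\gamma)$ be its maximum on $\cK(S,\gamma)$, or $0$ if that set is empty.

\begin{lemma}\label{lem:center}
For $0\le\gamma\le\eps$, a deterministic procedure either correctly reports that $\cK(S,\gamma)=\emptyset$, or returns
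\[
\bx\in\cK(S,\gamma+\eps/T)\cap\xi\mathbb Z^d\quad\text{with}\quad\Psi(\bx)\ge\Psi^*(S,\gamma)-1/T.
\]
It runs in time $\Ot((\nnz(\bA_S)+d)\,T^{5/2}\eps^{-2})$.
\end{lemma}

In round $t$, the \emph{center solver} applies Lemma~\ref{lem:center} to $S_{t-1}$ and $\gamma_t=\eps(1-t/T)$. If it obtains a point $\bx_t$, it returns $\bv_t=\bx_t+\eta\ones$. This vector lies in $\cG\cap[\eta,2]^d$. It respects $S_{t-1}$, since adding $\eta\ones$ raises a packing row by at most $d\eta=\eps$. The slowly decreasing tolerance $\gamma_t$ absorbs the error of the inner solver.

To measure movement, put $\bv_0=\bX_0=0$. For $a,b>0$, let $\delta(a,b)=\min\{1,|\ln(a/b)|\}$, and let $\delta(a,0)=1$. This extends to a metric on $[0,\infty)$. Define
\[
o_{s,j}=\max_{u\in I_s}\delta(v_{u,j},v_{s^-,j}),\qquad Q_j=\sum_so_{s,j}^2,
\]
where $s$ ranges over the rounds in which the solver returns a vector.

\begin{lemma}\label{lem:movement}
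In every execution with the center solver, $\sum_jw_jQ_j\le L^3(9\Lambda+10)$.
\end{lemma}

\subsection{Constructing a Fast Detector}

Let $\bZ_s(t)=\bX_s+(t-s)\bv_s$ be the linear extrapolation of the running sum from round $s$. The \emph{correction} of round $s$ is the affine function $\bE_s=\bZ_s-\bZ_{s^-}$, which is known as soon as $\bv_s$ is. We have $\bZ_t(t)=\bX_t$ and $\bZ_0=0$. By (T3), the corrections telescope:
\begin{equation}\label{eq:telescope}
\bX_t=\sum_{s\text{ active at }t}\bE_s(t).
\end{equation}
The relative size of a correction in coordinate $j$ is
\[
\lambda_{s,j}=\frac{\max\{|E_{s,j}(s)|,\ |E_{s,j}(s+\ell(s))|\}}{X_{s,j}}.
\]
Thus $|E_{s,j}(t)|\le\lambda_{s,j}X_{s,j}$ whenever $s$ is active at $t$. Set $\kappa=\rho/(8T)$, $\kappa_0=\kappa/(2L)$ and $\Gamma=\lceil3\ln(32nTL)\rceil$, and note that $1/\kappa_0=\Ot(1/\eps)$. We apply the correction to entry $(i,j)$ with probability
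\begin{equation}\label{eq:pi}
\pi_{ij}(s)=\begin{cases}0&\text{if }\lambda_{s,j}\le\kappa_0,\\[2pt]
\min\left\{1,\ \Gamma\dfrac{\lambda_{s,j}^2}{\kappa_0^2}\cdot\dfrac{A_{ij}X_{s,j}}{T}\right\}&\text{otherwise.}\end{cases}
\end{equation}

A row outside $S_0$ is \emph{live} until it is reported or retired by Algorithm~\ref{alg:detect}. Each live row keeps an affine function $\hat a_i(\cdot)$, initially zero. The value $\hat a_i(t)$ estimates $a_i(t)=\ip{\bA_{i:}}{\bX_t}$. Let $\hat y_i(t)$ be the deficit computed from $\hat a_i(t)$ in place of $a_i(t)$.

\begin{algorithm}[ht]
\caption{Tracking Detector, Round $s$}\label{alg:detect}
\begin{algorithmic}[1]
\State Subtract from the estimates all terms that expire in round $s$
\For{each column $j$}
\State Draw $U_{s,j}$ uniformly from $[0,1)$
\For{each live row $i$ with $\pi_{ij}(s)>U_{s,j}$} \Comment{Entry $(i,j)$ is \emph{selected}.}
\State Add $A_{ij}E_{s,j}(\cdot)/\pi_{ij}(s)$ to $\hat a_i(\cdot)$, to expire in round $s+\ell(s)$
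\EndFor
\EndFor
\State Retire each live row with $\hat a_i(s)\ge3T$
\State Report each remaining live row with $\hat y_i(s)\ge\theta_i-\rho/2$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:track}
Fix thresholds in $(\rho,\rho H]$. Suppose that, in every execution, the solver's vectors lie in $[\eta,2]^d$ and satisfy $\sum_jN_jQ_j\le QN$, where $Q\ge1$. With probability at least $7/8$, Algorithm~\ref{alg:detect} is valid in all rounds and takes total time
\[
\Ot\big(dT+QN+Q^{1/3}N^{2/3}n^{1/3}\eps^{-2/3}\big).
\]
\end{lemma}

The vectors $\bv_t$ may depend on the detector's earlier random choices.

\subsection{Solving Mixed Packing and Covering LPs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:main} with accuracy $\eps/8$, the center solver with $w_j=N_j/N$, and the tracking detector. By Lemma~\ref{lem:movement}, we may take $Q=\Ot(1)$ in Lemma~\ref{lem:track}. The conclusions of Theorem~\ref{thm:framework} and Lemma~\ref{lem:track} hold together with probability at least $3/4$.

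In that event the run returns a $(1+\eps)$-approximation or reports infeasibility, and it stores at most $mT$ rows beyond $S_0$. Let $r'$ bound the number of nonzeros in a row outside $S_0$. Since $T=\Ot(k/\eps)$, the $T$ calls to Lemma~\ref{lem:center} take time
\[
\Ot\big((\nnz(\bA_{S_0})+dr'k/\eps)\,k^{7/2}\eps^{-11/2}\big).
\]
If $S_0$ consists of all packing rows and $k=1$, this is $\Ot((\nnz(\bP)+dr_c)\eps^{-7})$. If $S_0=\emptyset$ and $k=r$, it is $\Ot(dr^6\eps^{-7})$. We use the better choice. Adding the time of the detector gives the stated bound.

We abort a run that exceeds this time bound or stores more than $mT$ extra rows. We check a returned vector in time $O(N)$, and restart if the run aborted or the check fails. A report of infeasibility is always correct. The expected number of runs is at most $4/3$.
\end{proof}

\subsection{Solving Covering LPs and Box-Simplex Games}

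In the next two statements, the given matrix is $n\times d$, has no zero row or column, and has $N$ nonzeros, at most $r$ per row.

\begin{corollary}\label{cor:cover}
For $\bC\ge0$ and $\bc>0$, consider $\min\{\ip{\bc}{\bx}:\bC\bx\ge\ones,\ \bx\ge0\}$. Feasible primal and dual solutions whose values are within a factor $1+\eps$ can be found in expected time $\Ot(N+N^{2/3}n^{1/3}\eps^{-2/3}+dr\eps^{-7})$.
\end{corollary}

\begin{corollary}\label{cor:box}
Let $\bM$ be a real matrix with $\|\bM_{i:}\|_1\le1$ for all $i$. A minimizer of $\max_i(\ip{\bM_{i:}}{\bx}-b_i)$ over $[-1,1]^d$, up to additive error $\eps$, can be found in the same expected time.
\end{corollary}

\section{Speedups via Quantum Search}\label{sec:quantum}

A quantum detector does not need to track anything. By Theorem~\ref{thm:framework}(a), each round has only $\Ot(d)$ candidate rows, which Grover search can find. The gap between (D1) and (D2) lets us test a row approximately, without reading it in full.

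\begin{lemma}\label{lem:estimate}
Given $\bu\ge0$, a covering row $i$, and $\zeta,p\in(0,1/2)$, one can estimate $\min\{1,\ip{\bC_{i:}}{\bu}\}$ within $\zeta$, with failure probability $p$, using $O(\sqrt{r_c}\,\zeta^{-1}\log(1/p))$ entry queries.
\end{lemma}

\begin{theorem}\label{thm:quantum}
Let $n_c\ge d$ and $0<\eps\le1$. With probability at least $3/4$, a quantum algorithm returns a $(1+\eps)$-approximation of \eqref{eq:mpc} or correctly reports infeasibility. The number of entry queries to $\bC$ is
\[
\Ot\left(\frac{\sqrt{n_c\,d\,r_c}}{\eps^2}+\frac{dr_c}{\eps}\right).
\]
\end{theorem}

Both proofs are in Appendix~\ref{app:quantum}.

\appendix

\section{Proofs of Section~\ref{sec:applications}}\label{app:classical}

\subsection{Proof of Lemma~\ref{lem:center}}

\begin{proof}
We interpolate the logarithm linearly, which turns the maximization into a positive LP. Write $\Psi^*=\Psi^*(S,\gamma)$.

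\paragraph{Linearization.} Let $h(y)=\ln(1+y/\eta)$ and $\alpha=1/\sqrt{3T}$. Take breakpoints $b_q=\eta(e^{q\alpha}-1)$ for $0\le q\le\bar q=\lceil\Lambda/\alpha\rceil$. Then $b_0=0$, $b_{\bar q}\ge2$ and $h(b_q)=q\alpha$. For nonnegative variables $z_{jq}$ with $1\le q\le\bar q$, put
\[
x_j(\bz)=\sum_qb_qz_{jq},\qquad\widehat\Psi(\bz)=\sum_jw_j\sum_qq\alpha\,z_{jq}.
\]
For $\phi\ge0$, let $\mathrm{LP}(\phi)$ consist of the constraints
\[
\bx(\bz)\in\cK(S,\gamma),\qquad\sum_qz_{jq}\le1\ \text{ for all }j,\qquad\widehat\Psi(\bz)\ge\phi,
\]
with the last one omitted if $\phi=0$. This is a mixed packing and covering LP with $O(\bar q(\nnz(\bA_S)+d))$ nonzeros.

If $\sum_qz_{jq}\le1$ for all $j$, then concavity and $h(0)=0$ give $\Psi(\bx(\bz))\ge\widehat\Psi(\bz)$. Conversely, each number in $[0,2]$ is a convex combination of two consecutive breakpoints. On $[b_q,b_{q+1}]$, the function $h$ exceeds its chord by at most
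\[
\tfrac18(b_{q+1}-b_q)^2\max|h''|=\tfrac18(e^\alpha-1)^2\le\alpha^2.
\]
So if $\cK(S,\gamma)\ne\emptyset$, then $\mathrm{LP}(\phi)$ is feasible for $\phi=0$ and for all $\phi\le\Psi^*-\alpha^2$.

\paragraph{Search.} Apply Lemma~\ref{lem:young} with $\beta=\eps/(4T\Lambda)$. If it reports that $\mathrm{LP}(0)$ is infeasible, then $\cK(S,\gamma)=\emptyset$. Otherwise, binary search over the multiples of $1/(3T)$ in $[0,\Lambda]$. This finds a value $\phi$ with a $(1+\beta)$-approximation $\bz$, such that $\phi+1/(3T)$ either exceeds $\Lambda$ or was reported infeasible. Hence $\phi\ge\Psi^*-2/(3T)$. This inequality also holds if $\cK(S,\gamma)$ is empty, since then $\Psi^*=0$.

The vector $\bz/(1+\beta)$ has coordinate sums $\sum_qz_{jq}/(1+\beta)\le1$. By monotonicity,
\[
\Psi(\bx(\bz))\ge\frac{\widehat\Psi(\bz)}{1+\beta}\ge\phi-\beta\Lambda\ge\Psi^*-\frac1T.
\]
Also $(1+\gamma)(1+\beta)\le1+\gamma+\eps/(2T)$, so $\bx(\bz)\in\cK(S,\gamma+\eps/(2T))$. Round each coordinate up to a multiple of $\xi$. This raises each coordinate and each packing row by at most $d\xi=\eps/(2T)$. It lowers neither $\Psi$ nor any covering row, so the rounded point has the required properties.

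The time bound follows from $\bar q=\Ot(\sqrt T)$ and $\beta^{-2}=\Ot(T^2/\eps^2)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:movement}}

\begin{proof}
Put $\cK_0=\cK(S_0,\gamma_0)$ and $\cK_t=\cK(S_{t-1},\gamma_t)$ for $t\ge1$. Let $\psi_t$ be the corresponding value of $\Psi^*$. The sets $\cK_t$ decrease, so $\Lambda\ge\psi_0\ge\psi_1\ge\dots\ge0$. Since $\gamma_t+\eps/T=\gamma_{t-1}$, Lemma~\ref{lem:center} gives
\[
\bx_t\in\cK(S_{t-1},\gamma_{t-1})\subseteq\cK_{t-1},\qquad\Psi(\bx_t)\ge\psi_t-1/T.
\]

\paragraph{Two centers.} Let $1\le s<t$. Both $\bx_s$ and $\bx_t$ lie in the convex set $\cK_{s-1}$, and both have objective at least $\psi_t-1/T$. Therefore
\[
\sum_jw_j\ln\frac{v_{s,j}+v_{t,j}}{2\sqrt{v_{s,j}v_{t,j}}}
=\Psi\Big(\frac{\bx_s+\bx_t}2\Big)-\frac{\Psi(\bx_s)+\Psi(\bx_t)}2
\le\psi_{s-1}-\psi_t+\frac1T.
\]
With $z=\ln(v_{s,j}/v_{t,j})$, the $j$-th logarithm on the left is
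\[
\ln\cosh(z/2)\ge\ln(1+z^2/8)\ge\min\{1,z^2\}/9.
\]
Hence
\begin{equation}\label{eq:two}
\sum_jw_j\,\delta(v_{s,j},v_{t,j})^2\le9(\psi_{s-1}-\psi_t+1/T).
\end{equation}

\paragraph{One level.} Write $\delta_{u,j}=\delta(v_{u,j},v_{u^-,j})$ and fix a level $\ell$. The round $u=\ell$ has $u^-=0$, so $\sum_jw_j\delta_{u,j}^2=1$. For $u=3\ell,5\ell,\dots$, apply \eqref{eq:two} to the pair $(u^-,u)$. The intervals $[u^--1,u]$ have disjoint interiors, so these bounds sum to at most $9(\Lambda+1)$. Summing over the levels gives
\[
\sum_jw_j\sum_u\delta_{u,j}^2\le L(9\Lambda+10).
\]

\paragraph{Chaining.} We finish with the Rademacher--Menshov argument. By (T2), the triangle inequality and Cauchy--Schwarz, $o_{s,j}^2\le L\sum_{u\in I_s}\delta_{u,j}^2$. By (T1), each $u$ lies in at most $L$ intervals $I_s$. Thus $Q_j\le L^2\sum_u\delta_{u,j}^2$, and the lemma follows.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:track}}

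\begin{proof}
Call round $t$ \emph{accurate} if every row that is live at its start satisfies
\begin{equation}\label{eq:accurate}
|\hat a_i(t)-a_i(t)|\le\kappa\max\{T,a_i(t)\}.
\end{equation}

\paragraph{All rounds are accurate with probability $15/16$.} Fix $i$ and a pair $s,t\le T$ with $s$ active at $t$. Condition on the history up to and including the choice of $\bv_s$. This fixes $\bE_s$ and the probabilities $\pi_{ij}=\pi_{ij}(s)$, while the $U_{s,j}$ remain independent and uniform. Let $\mu=\max\{T,a_i(s)\}$. We compare $\ip{\bA_{i:}}{\bE_s(t)}$ with the sum of $A_{ij}E_{s,j}(t)/\pi_{ij}$ over the columns with $\pi_{ij}>U_{s,j}$.

Columns with $\lambda_{s,j}\le\kappa_0$ are omitted and contribute total error at most $\kappa_0a_i(s)\le\kappa_0\mu$. Columns with $\pi_{ij}=1$ or $A_{ij}=0$ contribute no error. Every other column contributes an independent error of mean zero. By \eqref{eq:pi}, its absolute value and its variance are respectively at most
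\[
\frac{A_{ij}\lambda_{s,j}X_{s,j}}{\pi_{ij}}=\frac{\kappa_0^2T}{\Gamma\lambda_{s,j}}\le\frac{\kappa_0\mu}{\Gamma}
\qquad\text{and}\qquad
\frac{(A_{ij}\lambda_{s,j}X_{s,j})^2}{\pi_{ij}}=\frac{\kappa_0^2T}{\Gamma}A_{ij}X_{s,j}.
\]
The variances sum to at most $\kappa_0^2\mu^2/\Gamma$. By Bernstein's inequality, the sum of these errors exceeds $\kappa_0\mu$ in absolute value with probability at most $2e^{-3\Gamma/8}\le1/(16nTL)$.

There are at most $nTL$ triples $(i,s,t)$. So with probability at least $15/16$, the error is at most $2\kappa_0\mu$ for all of them. A row that is live in round $t$ was live in all earlier rounds, so its estimate is the sum of its sampled corrections over the active rounds. There are at most $L$ of these, and $a_i(s)\le a_i(t)$ for each. Hence \eqref{eq:telescope} gives \eqref{eq:accurate}.

\paragraph{Accuracy implies validity.} Suppose that rounds $1,\dots,t$ are accurate, and let row $i$ be live at the start of round $t$. Recall that $\kappa\le1/8$.

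If $\hat a_i(t)<3T$, then \eqref{eq:accurate} forces $a_i(t)\le4T$. The error is then at most $4\kappa T=\rho/2$. So the row is reported if $y_i(t)\ge\theta_i$, and it is reported only if $y_i(t)\ge\theta_i-\rho$.

If $\hat a_i(t)\ge3T$, the row is retired, and \eqref{eq:accurate} forces $a_i(t)\ge2T$. It cannot be a packing row. Indeed, a live packing row has $y_i(t-1)<\theta_i\le\rho H$, by the previous case or because $t=1$. This gives $a_i(t)\le\rho(H+1)+(1+3\eps)T<2T$. So it is a covering row, and its deficit is negative in round $t$ and all later rounds. It never needs to be reported.

Thus (D1) and (D2) hold. We have also shown that every row that is still live after an accurate round $t$ satisfies $a_i(t)\le4T$.

\paragraph{The size of a correction.} By the definition of $\bZ_s$,
\[
\bE_s(t)=\sum_{u\in I_s}(\bv_u-\bv_{s^-})+(t-s)(\bv_s-\bv_{s^-}).
\]
Suppose that $o_{s,j}<1$, which implies $s^-\ge1$. Every $u\in I_s$ then satisfies $|v_{u,j}-v_{s^-,j}|\le2o_{s,j}v_{s^-,j}$ and $v_{u,j}\ge v_{s^-,j}/e$. For $s\le t\le s+\ell(s)$, it follows that
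\[
|E_{s,j}(t)|\le4o_{s,j}\ell(s)v_{s^-,j}\le11\,o_{s,j}(X_{s,j}-X_{s^-,j}).
\]
Put $g_{s,j}=\ln(X_{s,j}/X_{s^-,j})$ for $s^-\ge1$. Since $1-1/x\le\ln x$, we obtain
\begin{equation}\label{eq:lambda}
\lambda_{s,j}\le11\,o_{s,j}\,g_{s,j}\qquad\text{whenever }o_{s,j}<1.
\end{equation}
The sequence $X_{t,j}$ increases from at least $\eta$ to at most $2T$. By (T1),
\[
\sum_{s:\,s^-\ge1}g_{s,j}\le J:=L\ln(2T/\eta).
\]

\paragraph{The number of selected entries.} Let $R$ be the first inaccurate round, or the last round with a call to the detector if there is none. We bound, in every execution, the sum $\Pi$ of $\pi_{ij}(s)$ over the rounds $s\le R$ and the nonzero entries of rows live at the start of round $s$.

For $i\notin S_0$, let $\tau_i$ be the last round before $R$ after which row $i$ is live, or $0$ if there is none. The row contributes only in rounds $s\le\tau_i+1$. The rounds $\tau_i+1$ contribute at most $N$ over all rows together. Put $\omega_{ij}=A_{ij}X_{\tau_i,j}/T$. As shown above, $\sum_j\omega_{ij}\le4$.

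Fix a nonzero entry $(i,j)$. At most $Q_j$ rounds have $o_{s,j}=1$, and each contributes at most $1$. For the other rounds $s\le\tau_i$, we use $X_{s,j}\le X_{\tau_i,j}$, the bound \eqref{eq:lambda}, and $\min\{1,z\}\le z^{1/3}$. With $D=(121\Gamma/\kappa_0^2)^{1/3}$, they give
\[
\pi_{ij}(s)\le D\,\omega_{ij}^{1/3}\,(o_{s,j}^2)^{1/3}\,g_{s,j}^{2/3}.
\]
H\"older's inequality over $s$ yields
\[
\sum_{s\le\tau_i}\pi_{ij}(s)\le Q_j+DJ^{2/3}\omega_{ij}^{1/3}Q_j^{1/3}.
\]
H\"older's inequality over the at most $N$ nonzero entries yields
\[
\sum_{(i,j)}\omega_{ij}^{1/3}Q_j^{1/3}\le N^{1/3}\Big(\sum_{(i,j)}\omega_{ij}\Big)^{1/3}\Big(\sum_jN_jQ_j\Big)^{1/3}\le N^{1/3}(4n)^{1/3}(QN)^{1/3}.
\]
Since $DJ^{2/3}=\Ot(\eps^{-2/3})$, we conclude that
\[
\Pi\le\Pi_{\max}:=N+QN+DJ^{2/3}(4Q)^{1/3}N^{2/3}n^{1/3}=\Ot\big(QN+Q^{1/3}N^{2/3}n^{1/3}\eps^{-2/3}\big).
\]
Whether the detector is called in round $s$ with $s\le R$ is determined before the $U_{s,j}$ are drawn. So the expected number of entries selected up to round $R$ is $\mathbb E[\Pi]\le\Pi_{\max}$. By Markov's inequality, this number is at most $16\Pi_{\max}$ with probability at least $15/16$. With probability at least $7/8$, therefore, all rounds are accurate and at most $16\Pi_{\max}$ entries are selected in total.

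\paragraph{Running time.} Computing $\bX_s$, $\bE_s$ and the $\lambda_{s,j}$ takes time $O(d)$ per round. We keep the entries of live rows of each column in a linked list, sorted by decreasing value. For fixed $j$ and $s$, the probability $\pi_{ij}(s)$ is nondecreasing in $A_{ij}$. The selected entries therefore form a prefix of the list, which we find in time $O(1)$ plus its length. Sorting and all deletions take time $O(N\log N)$.

Each selected entry changes one estimate at most twice: when it is added and when it expires. Between changes, the two tests that end Algorithm~\ref{alg:detect} are linear inequalities in the round number. After each change, we compute in constant time the first round in which either test holds, and move the row to a list for that round. In each round we process only that round's list. The total time is $O(N\log N+dT+\Pi_{\max})$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:cover}}

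\begin{proof}
Let $\lambda_0=\max_i\min_{j:\,C_{ij}>0}c_j/C_{ij}$, so that $\lambda_0\le\mathrm{OPT}\le n\lambda_0$. For a guess $\lambda$, apply Theorem~\ref{thm:main} with the single packing row $\ip{\bc}{\bx}\le\lambda$, and store that row from the start. The guess $\lambda_0/(1+\eps)^2$ must be reported infeasible, and any guess of at least $n\lambda_0$ yields a solution. Binary search over powers of $1+\eps$ finds a guess $\lambda$ that is reported infeasible, together with a feasible $\bx$ of cost at most $(1+\eps)^2\lambda$.

The report of infeasibility comes with a set $S$ of $\Ot(d/\eps)$ stored rows and $\gamma\ge0$ such that $\cK(S,\gamma)=\emptyset$. After normalization, all coefficients of the packing row equal $1$, so this row implies the box constraint in $\cK(S,\gamma)$. Hence the covering LP restricted to $S$ has value greater than $\lambda$. By duality, the dual packing LP has a solution of value $\lambda$ supported on $S$. Lemma~\ref{lem:young} and a rescaling find a dual solution of value at least $\lambda/(1+O(\eps))$ in time $\Ot(dr/\eps^3)$. Dividing $\eps$ by a constant completes the proof.
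\end{proof}

\subsection{Proof of Corollary~\ref{cor:box}}

\begin{proof}
Use variables $\bp,\bq\ge0$ and the packing rows $p_j+q_j\le1$. Define
\[
F_i(\bp,\bq)=\sum_{j:\,M_{ij}>0}M_{ij}p_j+\sum_{j:\,M_{ij}<0}|M_{ij}|q_j.
\]
If $\bp+\bq=\ones$ and $\bx=\bq-\bp$, then $F_i=(\|\bM_{i:}\|_1-\ip{\bM_{i:}}{\bx})/2$. For a guess $\lambda$, impose the covering rows
\[
F_i\ge(\|\bM_{i:}\|_1-b_i-\lambda)/2,
\]
omitting those whose right-hand side is not positive. This instance has $\Delta=O(dr)$, and it is feasible if the optimal value is at most $\lambda$.

Conversely, take a $(1+\eps)$-approximation and divide it by $1+\eps$. This lowers each $F_i$ by at most $\eps$. Now increase coordinates until $\bp+\bq=\ones$. Then $\bx=\bq-\bp$ lies in $[-1,1]^d$ and has objective at most $\lambda+2\eps$. The optimal value is within $1$ of $\max_i(-b_i)$, so a binary search with $O(\log(2/\eps))$ guesses suffices, after dividing $\eps$ by a constant.
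\end{proof}

\section{Proofs of Section~\ref{sec:quantum}}\label{app:quantum}

\subsection{Proof of Lemma~\ref{lem:estimate}}

\begin{proof}
Let $\sigma=\sum_j\min\{1,C_{ij}u_j\}$, so that $\min\{1,\sigma\}=\min\{1,\ip{\bC_{i:}}{\bu}\}$. Choose one of the $r_c$ slots of the row uniformly, query it, and accept with probability $\min\{1,C_{ij}u_j\}$. The acceptance probability is $\sigma/r_c$. With $M=\lceil13\sqrt{r_c}/\zeta\rceil$, amplitude estimation gives $\hat\sigma$ such that
\[
|\hat\sigma-\sigma|\le\frac{2\pi\sqrt{r_c\sigma}}M+\frac{\pi^2r_c}{M^2}\le\zeta\max\{1,\sigma\}
\]
with probability at least $8/\pi^2$. Then $\min\{1,\hat\sigma\}$ is within $\zeta$ of $\min\{1,\sigma\}$. We return the median of $O(\log(1/p))$ repetitions.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:quantum}}

\begin{proof}
Replace $\eps$ by $\eps/8$. Run Algorithm~\ref{alg:main} with $k=1$ and with all packing rows in $S_0$. Then $\rho=2$ and $T=\Ot(1/\eps)$. We use the center solver with uniform weights, and we read each covering row in full when it is stored. Neither the solver nor drawing the thresholds needs any other query.

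Assume that the thresholds satisfy the conclusion of Theorem~\ref{thm:framework}, and that the detector was valid before round $t$. Consider the sets of covering rows
\begin{align*}
Y&=\{i:\ f_i(\bv_t)>0\ \text{ and }\ y_i(t)\ge\theta_i\},\\
Y'&=\{i:\ \ip{\bC_{i:}}{\bv_t}<1\ \text{ and }\ y_i(t)\ge\theta_i-\rho\}.
\end{align*}
A row outside $S_{t-1}$ has $y_i(t-1)<\theta_i$, so it lies in $Y$ if it reaches its threshold in round $t$. Reporting any set between $Y$ and $Y'$ is therefore valid. Moreover $Y'\subseteq B_t$, because $y_i(t-1)\ge y_i(t)-\rho$. Hence $|Y'|\le m$.

\paragraph{Testing one row.} Use Lemma~\ref{lem:estimate} to estimate $\min\{1,\ip{\bC_{i:}}{\bv_t}\}$ within $\eps/4$, and call the result $\hat b$. Apply it also to $\bX_t/T$ with $\zeta=1/T$, to estimate $\min\{T,\ip{\bC_{i:}}{\bX_t}\}$ within $\rho/2$, and call the result $\hat a$. Accept if
\[
\hat b<1-\eps/2\qquad\text{and}\qquad(1-\eps)t-\hat a\ge\theta_i-\rho/2.
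\]
Suppose that both estimates are correct. A row of $Y$ has positive deficit, so $\ip{\bC_{i:}}{\bX_t}<T$, and it passes both conditions. Conversely, an accepted row satisfies $\ip{\bC_{i:}}{\bv_t}<1$ and
\[
(1-\eps)t-\min\{T,\ip{\bC_{i:}}{\bX_t}\}\ge\theta_i-\rho>0.
\]
The minimum is then not $T$, so the row lies in $Y'$. Thus, with $\Ot(\sqrt{r_c}/\eps)$ queries and any desired inverse polynomial error $p$, the test accepts rows of $Y$ and rejects rows outside $Y'$.

\paragraph{Finding the rows.} Partition the covering rows, by a uniformly random permutation, into at most $2m$ blocks of size at most $b=\lceil n_c/(2m)\rceil$. In each block, run Grover search for one marked item, test the outcome again, and report it if it is accepted.

Fix $i\in Y$. If $b=1$, it is alone in its block. Otherwise $m<n_c$, and its block contains another row of $Y'$ with probability at most $(m-1)(b-1)/(n_c-1)\le1/2$. If there is no such row, then on this block the coherent test is within $O(\sqrt p)$ of an exact oracle that marks only $i$. For small enough $p$, row $i$ is therefore reported with probability at least $1/5$.

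Repeat with $O(\log(nT))$ independent partitions. Except with probability $1/(8T)$, all rows of $Y$ are reported and no row outside $Y'$ is. So the detector is valid in all rounds with probability at least $7/8$. By Theorem~\ref{thm:framework}, the algorithm succeeds with probability at least $3/4$.

\paragraph{Number of queries.} Each round makes $\Ot(m\sqrt b)=\Ot(\sqrt{n_cd})$ tests, since $m=\Ot(d)$ and $n_c\ge d$. Over $T$ rounds these cost $\Ot(\sqrt{n_cdr_c}/\eps^2)$ queries. We abort if more than $mT$ covering rows are stored, which does not happen in a successful run. Reading the stored rows therefore costs at most $mTr_c=\Ot(dr_c/\eps)$ queries.
\end{proof}

\end{document}
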